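\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ocsp}{\textsc{Ordered CSP}}
\newcommand{\ovcsp}{\textsc{Ordered VCSP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sol}{\mathrm{Sol}}

\title{A parameterized dichotomy for CSPs with few variables over ordered domains:\\ beyond binary constraints and twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flow-augmentation turns a directed cut problem into a constraint satisfaction problem with few variables over a large ordered domain. Hatzel et al.\ [SODA 2023] solved \textsc{Directed Multicut} with three terminal pairs by showing that the resulting binary constraints have bounded twin-width, and proposed this as a general method.

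We determine which such CSPs are fixed-parameter tractable, for every finite constraint language of any arity. An instance has $k$ variables and arbitrarily many constraints, each of which reads its variables through monotone maps. If the language is closed under minimum or under maximum, the problem is polynomial-time solvable. If it has the \emph{connector property}, a closure condition on five tuples, we solve it in time $k^{O(k)}N^{O(1)}$ on inputs of size $N$. In all other cases it is W[1]-hard. The algorithm answers a question of Jonsson, Lagerkvist, de Vlas, and Wahlstr\"om, who handled binary languages. We also obtain complete dichotomies for counting and for valued constraints.

The main step is an irrelevant-constraint rule. We add all constraints that the instance implies and then discard redundant ones in lexicographic order. The thresholds of the surviving constraints contain no large grid, and this permits a direct dynamic program with no appeal to FO model checking.
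\end{abstract}

\section{Introduction}

Many recent results on graph separation problems pass through the same intermediate problem. Take a maximum $st$-flow of value $k$ in a directed graph. A minimum cut picks one arc on each flow path, so it is described by $k$ variables with linearly ordered domains. The rest of the graph contributes constraints of the form $(x\le a)\vee(y\ge b)$. Flow-augmentation~\cite{FA1} extends this description from minimum cuts to all small minimal cuts. What remains of a cut problem is then a CSP with few variables, large ordered domains, and a problem-specific supply of further constraints.

Both algorithms and lower bounds live in this setting. The hardness proofs for \textsc{Paired Min Cut}~\cite{MR} and for \textsc{Directed Multicut} with four terminal pairs~\cite{PW} tie two variables together by an arbitrary permutation. The algorithms for \textsc{Optimal Discretization}~\cite{OD} and for Boolean \textsc{MinCSP}~\cite{FA3} solve CSPs with tamer constraints. Hatzel et al.~\cite{HJL} proved that with three terminal pairs the permutations can be assumed to have no large grid minor. They solved the resulting CSP by FO model checking on ordered structures of bounded twin-width~\cite{TW1,TW4}, and suggested that this route should apply more widely. This raises the question of how far it goes: which CSPs with few variables over ordered domains are fixed-parameter tractable?

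Jonsson, Lagerkvist, de Vlas, and Wahlstr\"om~\cite{JLVW} made the question precise. Fix a finite set $\Gamma$ of relations on $[d]=\{1,\dots,d\}$. An instance of $\ocsp(\Gamma)$ has $k$ variables, each with a domain $[n_x]$, and any number of constraints
\[
R\bigl(m_1(x_1),\dots,m_r(x_r)\bigr),
\]
where $R\in\Gamma$ and each $m_\ell\colon[n_{x_\ell}]\to[d]$ is non-decreasing. The maps are given as tables, and variables may repeat within a constraint. The parameter is $k$, and $N$ is the size of the input. For $d=2$, the problem asks to cut each of $k$ paths once, subject to constraints from $\Gamma$ on the sides of their vertices.

They identified a condition, the \emph{connector}, as the likely boundary. Its failure lets one define all permutations. For binary languages it yields bounded twin-width and hence an FPT algorithm. For higher arity, where twin-width does not apply, they left tractability open.\footnote{We quote \cite{JLVW} from memory and state the condition in our own notation. No result of that paper is used below.}

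Here is the condition. Split the coordinates of $R$ into two sets. Let $A,B,C$ be tuples on the first set and $A',B',C'$ tuples on the second. Suppose that, in every coordinate, $B$ lies between $A$ and $C$, and $B'$ lies between $A'$ and $C'$. The relation $R$ has the \emph{connector property} if, for all such choices,
\begin{equation}\label{eq:conn}
(A,A'),\,(A,C'),\,(C,A'),\,(C,C'),\,(B,B')\in R\quad\Longrightarrow\quad(B,A')\in R .
\end{equation}
We show that this property suffices in every arity.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of relations on $[d]$.
\begin{enumerate}
\item If all relations of $\Gamma$ are closed under coordinatewise minimum, or all are closed under coordinatewise maximum, then $\ocsp(\Gamma)$ is solvable in polynomial time.
\item If all relations of $\Gamma$ have the connector property, then $\ocsp(\Gamma)$ is solvable in deterministic time $k^{O(k)}N^{O(1)}$.
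\item Otherwise $\ocsp(\Gamma)$ is W[1]-hard, and under ETH it has no algorithm with running time $g(k)N^{o(k/\log k)}$ for any computable $g$.
\end{enumerate}
\end{theorem}

The first item is classical~\cite{JC}. The idea of the third is in~\cite{JLVW}, and we include a full proof. The second item is the main contribution. All hidden constants, including the exponent of $N$, depend on $\Gamma$.

The boundary is unlike that of the classical CSP. The Boolean relations \emph{exactly one of $r$} and $x\oplus y\oplus z=0$ have the connector property: their four corners in \eqref{eq:conn} force $A=C$ or $A'=C'$, and then there is nothing to check. So a language that contains all 2-clauses, 1-in-3, and ternary parity is fixed-parameter tractable, although its ordinary CSP is NP-hard. Parity of four bits is W[1]-hard, as the corners $\{00,11\}^2$ and the tuple $(01,01)$ show.

Weights can change the complexity of a cut problem: with two terminal pairs, the weighted version of \textsc{Directed Multicut} is W[1]-hard~\cite{HJL}. We therefore classify optimization too. Let $\Gamma$ now be a finite set of \emph{cost functions} $f\colon[d]^r\to\Q\cup\{\infty\}$. An instance of $\ovcsp(\Gamma)$ asks to minimize a sum of arbitrary rational unary costs and of terms $\lambda f(m_1(x_1),\dots,m_r(x_r))$. Here $f\in\Gamma$, the maps are non-decreasing, $\lambda\ge0$ is rational, and $0\cdot\infty=\infty$. Definition~\ref{def:conn} extends the connector property to cost functions.

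\begin{theorem}\label{thm:more}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a finite set of cost functions. If all are submodular, then $\ovcsp(\Gamma)$ is solvable in polynomial time. If all have the connector property, it is solvable in time $k^{O(k)}N^{O(1)}$. Otherwise it is W[1]-hard.
\item Let $\Gamma$ be a finite set of relations. If all have the connector property, then the solutions of an instance of $\ocsp(\Gamma)$ can be counted in time $k^{O(k)}N^{O(1)}$. Otherwise counting them is \#W[1]-hard under parameterized Turing reductions.
\end{enumerate}
\end{theorem}

We now describe the algorithm. A monotone map is given by a few thresholds, so a constraint is a point in a space of bounded dimension. We do not attempt to define twin-width for the relation that the constraints describe. We study this point set, one pair of coordinates at a time.

The input points may be arbitrary. Suppose that they form a large grid in some two coordinates. By a Ramsey argument, every other coordinate then follows the rows or the columns of a subgrid. For any solution, the constraints near the four corners of the subgrid supply the four corners in \eqref{eq:conn}. Consequently, a constraint in the middle can be traded for two hybrids, which combine its row part or its column part with that of a neighbor. The trade increases the number of constraints, but both hybrids can be chosen lexicographically smaller. Hence a lexicographically reduced description has no large grid. This rule is inspired by the irrelevant-vertex rule of~\cite{HJL}, which removes a vertex from the middle of a grid minor.

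Without large grids, the Marcus--Tardos theorem lets us merge the domain into intervals with few interactions. A dynamic program along the merges finishes the proof. This last step follows the approach of Guillemot and Marx~\cite{GM} and of Bonnet et al.~\cite{TW1}. It also accepts the permutation constraints of~\cite{HJL} (Corollary~\ref{cor:perm}).

Our theorems classify the intermediate problem. They do not classify the cut problems that reduce to it, and they do not cover arbitrary infinite families of relations.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools and the basic consequences of the connector property. Section~\ref{sec:dp} gives the dynamic program. Section~\ref{sec:fpt} derives the algorithms from a sparsification lemma, which is proved in Section~\ref{sec:rule}. Section~\ref{sec:hard} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

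We write $[\varphi]\in\{0,1\}$ for the truth value of a statement $\varphi$. A relation is identified with the cost function that is $0$ on it and $\infty$ elsewhere. A tuple is \emph{feasible} for $f$ if its cost is finite. A cost function is \emph{submodular} if $f(\min(u,v))+f(\max(u,v))\le f(u)+f(v)$ for all tuples $u,v$. We assume $d\ge2$.

\subsection{The connector property}

A \emph{frame} of a cost function $f$ consists of a partition $(I,J)$ of its coordinates, tuples $A,C$ on $I$, and tuples $A',C'$ on $J$, such that the four \emph{corners} in $\{A,C\}\times\{A',C'\}$ are feasible. A tuple $(B,B')$ is \emph{inside} the frame if, in every coordinate, $B$ is between $A$ and $C$ and $B'$ is between $A'$ and $C'$. Betweenness allows equality, and the direction may differ from coordinate to coordinate.

\begin{definition}\label{def:conn}
A cost function $f$ has the \emph{connector property} if, for every frame and every feasible $(B,B')$ inside it, the tuples $(B,A')$ and $(A,B')$ are feasible and
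\begin{equation}\label{eq:add}
f(B,B')+f(A,A')=f(B,A')+f(A,B').
\end{equation}
\end{definition}

For relations this agrees with \eqref{eq:conn}, since $I$ and $J$ can be exchanged. Note that $(B,A')$ is the coordinatewise median of $(A,A')$, $(B,B')$, and $(C,A')$. Hence every relation closed under median has the connector property. This includes all 2-clauses and all relations closed under both minimum and maximum.

\begin{lemma}\label{lem:product}
Let $f$ have the connector property, and let $(B,B')$ and $(E,E')$ be feasible tuples inside one frame. Then $(B,E')$ is feasible and
\[
f(B,E')=f(B,A')+f(A,E')-f(A,A').
\]
\end{lemma}
\begin{proof}
Apply the definition to $(B,B')$, once as stated and once with $A'$ and $C'$ exchanged. This shows that $(B,A')$ and $(B,C')$ are feasible. Applied to $(E,E')$, it shows that $(A,E')$ is feasible. So $\{B,A\}\times\{A',C'\}$ are the corners of a second frame, and $(A,E')$ is feasible and inside it. By the definition for this frame, $(B,E')$ is feasible. The formula is \eqref{eq:add} for $(B,E')$ in the first frame.
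\end{proof}

We may work with Boolean functions only. Encode $a\in[d]$ by the bits $[a\ge2],\dots,[a\ge d]$. Let $f^\flat$ agree with $f$ on encodings of tuples and be $\infty$ on all other Boolean tuples.

\begin{lemma}\label{lem:flat}
If $f$ has the connector property, then so does $f^\flat$.
\end{lemma}
\begin{proof}
Consider a frame of $f^\flat$ and a feasible tuple $(B,B')$ inside it. Call a bit \emph{varying} if the corners do not all agree on it. No coordinate of $f$ has a varying bit in both $I$ and $J$. Otherwise the corners would realize all four patterns on these two bits, and one of the patterns occurs in no encoding.

All nine tuples in $\{A,B,C\}\times\{A',B',C'\}$ agree on a bit that is not varying. Such a bit can therefore be moved between $I$ and $J$ without changing any of the nine tuples. Move bits until the partition keeps the bits of each coordinate together. We obtain the encoding of a frame of $f$ and of a feasible tuple inside it, and the claim follows.
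\end{proof}

\subsection{Grids}

Let $\Theta$ be a set of real vectors of the same length. A \emph{$t$-grid} in $\Theta$ consists of two positions $\alpha,\beta$ and vectors $\theta^{ij}\in\Theta$, for $i,j\in[t]$, such that
\[
\theta^{ij}_\alpha<\theta^{i'j'}_\alpha\ \text{ whenever } i<i',
\qquad
\theta^{ij}_\beta<\theta^{i'j'}_\beta\ \text{ whenever } j<j'.
\]
A 0-1 matrix has a \emph{$t$-grid minor} if its rows and its columns can each be divided into $t$ intervals so that all $t^2$ zones contain a $1$.

\begin{theorem}[Marcus and Tardos~\cite{MT}; Fox~\cite{Fox}]\label{thm:MT}
There is $c_t=2^{O(t)}$ such that every $m\times m$ 0-1 matrix without a $t$-grid minor has at most $c_tm$ ones.
\end{theorem}

A real array $(a_{ij})$ is \emph{row-monotone} if $a_{ij}\le a_{i'j'}$ whenever $i<i'$, or if $a_{ij}\ge a_{i'j'}$ whenever $i<i'$. The columns $j,j'$ are arbitrary here. \emph{Column-monotone} arrays are defined symmetrically. Both properties pass to subarrays.

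\begin{theorem}[Fishburn and Graham~\cite{FG}]\label{thm:FG}
For every $u$ there is $U$ such that every real $U\times U$ array has a $u\times u$ subarray that is row-monotone or column-monotone.
\end{theorem}

The original theorem finds a lexicographically ordered subarray in an array with distinct entries. The version above follows by breaking ties arbitrarily.

\section{Threshold systems without large grids}\label{sec:dp}

Let $K$ be a commutative semiring. A \emph{threshold system} has $k$ variables with domain $[n]$, a weight function $w_x\colon[n]\to K$ for each variable $x$, and a list of \emph{factors}. A factor has a scope $(x_1,\dots,x_s)$, a vector $\theta$ of \emph{thresholds} from $H=\{\frac12,\frac32,\dots,n+\frac12\}$, and a function $h\colon\{0,1\}^s\to K$. On an assignment $p$ it takes the value $h(\theta(p))$, where
\[
\theta(p)=\bigl([p(x_1)>\theta_1],\dots,[p(x_s)>\theta_s]\bigr).
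\]
The \emph{value} of the system is the sum, over all assignments $p$, of the product of all weights $w_x(p(x))$ and all factors.

\begin{theorem}\label{thm:dp}
Suppose that the factors are divided into $b\ge1$ groups. In each group all factors have the same arity, at most $s$, and their threshold vectors contain no $t$-grid. Then the value of the system can be computed with $(kbs2^t)^{O(k)}$ times polynomially many elementary steps and operations in $K$.
\end{theorem}

\begin{proof}
We use partitions $\cP$ of the ordered set $[n]\cup H$ into intervals. Their parts alternate between single thresholds and \emph{blocks}, which begin and end with an integer. A factor \emph{touches} a part if one of its thresholds lies in that part. Let $\mathcal N(P)$ be the set of parts $P'$ such that some factor touches both $P$ and $P'$. This defines a symmetric adjacency relation on the parts.

\paragraph{A merge sequence.}
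Let $c=bs^2c_t$. We claim that every such partition satisfies
\begin{equation}\label{eq:sparse}
\sum_{P\in\cP}|\mathcal N(P)|\le c\,|\cP|.
\end{equation}
Fix a group and two positions $\alpha,\beta$. Form the matrix indexed by the parts that has a $1$ at $(P,P')$ if some vector of the group has $\theta_\alpha\in P$ and $\theta_\beta\in P'$. A $t$-grid minor of this matrix would give a $t$-grid, by choosing one vector in each zone. Now sum the bound of Theorem~\ref{thm:MT} over all groups and pairs of positions.

Start with the partition into singletons, in which no factor touches a block. Suppose that there are $m\ge2$ blocks, and so $2m+1$ parts. There are $\lfloor m/2\rfloor$ disjoint triples of consecutive parts of the form block, threshold, block. By \eqref{eq:sparse}, in one of them the three sets $\mathcal N(P)$ have total size at most
\[
\frac{c(2m+1)}{\lfloor m/2\rfloor}\le 7c=:D.
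\]
Merge this triple into a block. The merge does not increase $|\mathcal N(P)|$ for any other part. After $n-1$ merges one block remains, and throughout the sequence every block $P$ satisfies $|\mathcal N(P)|\le D$. We need no such bound for single thresholds.

\paragraph{The states.}
Fix a partition from the sequence. A \emph{placement} is a map $\sigma$ from a nonempty set $Y$ of variables to blocks. A factor touches $\sigma$ if it touches a block of $\sigma(Y)$. Let $Z(\sigma)$ be the union of all blocks $P\in\sigma(Y)$ and all parts in their sets $\mathcal N(P)$. A \emph{context} $\gamma$ assigns to each variable outside $Y$ a maximal interval of the complement of $Z(\sigma)$.

Every threshold of a factor that touches $\sigma$ lies in $Z(\sigma)$. So the value of this factor is determined by $\gamma$ and by the values of the variables in $Y$. Define
\[
F(\sigma,\gamma)=\sum_{p\in\prod_{y\in Y}\sigma(y)}\ \prod_{y\in Y}w_y(p(y))\prod_{\substack{\text{factors }(h,\theta)\\ \text{touching }\sigma}}h(\theta(p,\gamma)).
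\]
We compute $F(\sigma,\gamma)$ for all contexts and all placements whose set of blocks $\sigma(Y)$ is connected under adjacency. There are at most $nD^{2k}$ connected sets of at most $k$ blocks. Each supports at most $(k+1)^k$ placements, and each placement has at most $(k(D+1)+1)^k$ contexts. The number of states is thus $n(kD)^{O(k)}$.

For the initial partition, $F(\sigma,\gamma)$ is a product of weights. For the final one, take the placement of all variables in the only block. Multiply its entry by the factors that do not touch this block, all of which are constant. The result is the value of the system.

\paragraph{The transition.}
Let $\cP$ arise from $\cP'$ by one merge, and let $(\sigma,\gamma)$ be a state for $\cP$. Split the sum defining $F(\sigma,\gamma)$ according to the blocks of $\cP'$ that contain the values $p(y)$. There are at most $2^k$ such refinements $\sigma'$ of $\sigma$. Fix one.

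A factor that touches $\sigma$ but not $\sigma'$ has a value determined by $\sigma'$ and $\gamma$. We evaluate these factors directly.

For the others, let $\sigma'_1,\dots,\sigma'_q$ be the restrictions of $\sigma'$ to the connected components of $\sigma'(Y)$ in $\cP'$. A factor that touches $\sigma'$ also touches $\sigma$, and it touches exactly one $\sigma'_i$. The blocks of the other components are disjoint from $Z(\sigma'_i)$. So are the intervals chosen by $\gamma$, because $Z(\sigma'_i)\subseteq Z(\sigma)$. Hence $\sigma'$ and $\gamma$ determine a context $\gamma_i$ for $\sigma'_i$.

The contribution of $\sigma'$ is therefore the product of the directly evaluated factors and of $\prod_iF(\sigma'_i,\gamma_i)$, whose entries were computed for $\cP'$. Since $D=bs^22^{O(t)}$, the running time is as stated.
\end{proof}

\section{Connector languages are fixed-parameter tractable}\label{sec:fpt}

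The constraints of an input instance may contain large grids. The next lemma removes them, one function and one scope at a time.

\begin{lemma}\label{lem:sparsify}
Let $f\colon\{0,1\}^s\to\Q\cup\{\infty\}$ have the connector property. There are a constant $t$ and a polynomial-time algorithm with the following behavior. The input is a scope $(x_1,\dots,x_s)$ of variables with domain $[n]$, with $n$ in unary, and a sum
\[
\Phi(p)=\sum_{\theta\in\Theta}\lambda_\theta f(\theta(p)),\qquad \Theta\subseteq H^s,\ \lambda_\theta\ge0.
\]
The output consists of sets $\Theta_1,\Theta_2\subseteq H^s$, neither containing a $t$-grid, and rational numbers $(\mu_\theta)_{\theta\in\Theta_2}$, such that for every assignment $p$:
\begin{enumerate}
\item $\Phi(p)$ is finite if and only if $\theta(p)$ is feasible for all $\theta\in\Theta_1$;
\item if $\Phi(p)$ is finite, then $\theta(p)$ is feasible for all $\theta\in\Theta_2$, and $\Phi(p)=\sum_{\theta\in\Theta_2}\mu_\theta f(\theta(p))$.
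\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:rule}. We first derive the algorithms.

\begin{proof}[Proof of the algorithmic parts of Theorems~\ref{thm:main} and~\ref{thm:more}]
Non-decreasing maps commute with minimum and maximum. They therefore preserve closure under either operation, and they preserve submodularity. Since arities are bounded, all constraints can be tabulated in polynomial time. Min-closed and max-closed CSPs are solved by arc consistency, also when the domain is part of the input~\cite{JC}. Submodular instances over ordered domains reduce to submodular minimization over a ring family, which takes polynomial time~\cite{CCJK,Sch}.

Now assume the connector property, and let $r$ be the largest arity in $\Gamma$. Let $n=\max_x n_x$. Extend every map to $[n]$ by repeating its last value. We will exclude the added values through the weights.

For a non-decreasing map $m$, each bit $[m(x)\ge a]$ equals $[x>\tau]$ for some $\tau\in H$. So every constraint with function $f$ can be written as $f^\flat(\theta(p))$, on a scope in which each variable is repeated $d-1$ times. By Lemma~\ref{lem:flat}, $f^\flat$ has the connector property. Group the constraints by function and scope, and apply Lemma~\ref{lem:sparsify} to each of the at most $|\Gamma|k^r$ groups.

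For decision and counting, we use the semiring $(\mathbb N,+,\cdot)$. Set $w_x(a)=[a\le n_x]$. For every $\theta\in\Theta_1$, add the factor that equals $1$ if $\theta(p)$ is feasible and $0$ otherwise. The value of this system is the number of solutions.

For optimization, we use $(\Q\cup\{\infty\},\min,+)$. The weights are the unary costs, with cost $\infty$ above $n_x$. Each $\theta\in\Theta_1$ gives the factor that is $0$ when $\theta(p)$ is feasible. Each $\theta\in\Theta_2$ gives the factor that is $\mu_\theta f^\flat(\theta(p))$ when $\theta(p)$ is feasible. Both kinds of factor are $\infty$ otherwise. The value of this system is the optimum.

In either case Theorem~\ref{thm:dp} applies with $b\le2|\Gamma|k^r$ and with $s$ and $t$ depending only on $\Gamma$. All numbers have polynomial bit length, so the running time is $k^{O(k)}N^{O(1)}$.
\end{proof}

The same proof accommodates the permutation constraints of~\cite{HJL}. Such a constraint requires $y=\pi(x)$, where $\pi$ is a bijection between subsets of the two domains. The other constraints used there are conjunctions of 2-clauses, so they come from a language with the connector property.

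\begin{corollary}\label{cor:perm}
Let $\Gamma$ have the connector property. Suppose that an instance also contains $q$ permutation constraints whose matrices have no $t$-grid minor. Then decision, counting, and optimization take time $(k(q+1)2^t)^{O(k)}N^{O(1)}$.
\end{corollary}
\begin{proof}
Exclude the values outside the domain and the range of $\pi$ through the weights. For each $a$ in the domain of $\pi$, add the factor expressing $x=a\Leftrightarrow y=\pi(a)$. Its thresholds are $a\pm\frac12$ and $\pi(a)\pm\frac12$. These factors form one new group. Two positions on the same variable contain no $2$-grid. A $t$-grid in positions on different variables gives a $t$-grid minor of the matrix of $\pi$. Apply Theorem~\ref{thm:dp} with the largest of the grid bounds.
\end{proof}

\section{Irrelevant constraint rule: proof of Lemma~\ref{lem:sparsify}}\label{sec:rule}

Fix $f$ and the scope. An assignment $p$ \emph{satisfies} $\theta\in H^s$ if $\theta(p)$ is feasible. We write $\prec$ for the lexicographic order on $H^s$.

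Given a partition $(I,J)$ of the positions, the \emph{hybrid} $(\varphi_I,\psi_J)$ of two vectors takes its thresholds from $\varphi$ on $I$ and from $\psi$ on $J$. Its tuple of bits is $(\varphi(p)_I,\psi(p)_J)$. This remains true when a variable occurs on both sides of the partition, since each bit depends on a single threshold.

We first extract from a large grid a constraint that can be replaced.

\begin{lemma}\label{lem:middle}
There is $t=t(s)$ such that every $t$-grid contains vectors $\theta,\varphi,\psi$ and a set $\Omega$ of vectors with $\theta\notin\Omega$ for which the following holds, for some partition $(I,J)$ of $[s]$.
\begin{enumerate}
\item Each of $(\varphi_I,\theta_J)$, $(\theta_I,\psi_J)$, and $(\varphi_I,\psi_J)$ precedes $\theta$ in $\prec$.
\item For every assignment $p$ satisfying all of $\Omega$, there is a frame with partition $(I,J)$ that has $\theta(p)$, $\varphi(p)$, and $\psi(p)$ inside it.
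\end{enumerate}
\end{lemma}

\begin{proof}
Let the grid be $(\theta^{ij})$, with distinguished positions $\alpha$ and $\beta$. Apply Theorem~\ref{thm:FG} once for each position. If $t$ is large enough, we obtain a subgrid with $2s+5$ rows and $2s+5$ columns on which every array $(\theta^{ij}_\ell)_{i,j}$ is row-monotone or column-monotone. Choose a partition $(I,J)$ so that the positions in $I$ are row-monotone, those in $J$ are column-monotone, $\alpha\in I$, and $\beta\in J$.

Call the three middle rows and the three middle columns \emph{inner}, and all others \emph{outer}. Let $\Omega$ consist of the vectors that lie in both an outer row and an outer column.

Consider the three inner vectors on the diagonal. Their restrictions to $I$ are distinct because they differ at $\alpha$. Their restrictions to $J$ are distinct because they differ at $\beta$. Among the three, let $\varphi$ have the lexicographically least restriction to $I$, and let $\psi$ have the least restriction to $J$. Let $\theta$ be one of the three that differs from both $\varphi$ and $\psi$. Replacing a subvector by a lexicographically smaller one decreases the whole vector. This proves the first item.

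For the second item, fix $p$ satisfying $\Omega$. For $\ell\in I$, consider the array of bits $[p(x_\ell)>\theta^{ij}_\ell]$. It is row-monotone, so at most one of its rows contains both values. Hence, with at most $s$ exceptional rows, the restriction $\theta^{ij}(p)_I$ does not depend on the column $j$.

There are $s+1$ outer rows on each side of the inner ones. Choose one non-exceptional outer row on each side, and let $A$ and $C$ be their tuples of bits on $I$. By row-monotonicity, the bits on $I$ of every inner vector lie between $A$ and $C$. In the same way, choose an outer column on each side with constant tuples $A'$ and $C'$ of bits on $J$. The bits on $J$ of every inner vector lie between $A'$ and $C'$.

The two chosen rows meet the two chosen columns in four vectors of $\Omega$. Their tuples of bits are exactly the members of $\{A,C\}\times\{A',C'\}$. These are feasible because $p$ satisfies $\Omega$, so they are the corners of the required frame.
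\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Let $t$ be as in Lemma~\ref{lem:middle}. Let $\Sol$ be the set of assignments to the variables of the scope for which $\Phi$ is finite. Call $\theta\in H^s$ \emph{valid} if every assignment in $\Sol$ satisfies it, and let $\Theta^*$ be the set of valid vectors. Since $\Theta\subseteq\Theta^*$, the assignments satisfying all of $\Theta^*$ are exactly those in $\Sol$. There are at most $n^s$ assignments and $(n+1)^s$ vectors, so all tests below take polynomial time.

\paragraph{Feasibility.}
Start with $\Theta^*$ and examine its vectors in decreasing lexicographic order. Delete the current vector if it is implied by the other vectors still present, meaning that every assignment satisfying them also satisfies it. Let $\Theta_1$ be what remains. No deletion changes the set of satisfying assignments, which gives the first item of the lemma.

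When a vector $\theta\in\Theta_1$ was examined, all of $\Theta_1$ and all valid vectors preceding $\theta$ were still present. Therefore
\begin{equation}\label{eq:irred}
\theta\text{ is not implied by }(\Theta_1\setminus\{\theta\})\cup\{\eta\in\Theta^*:\eta\prec\theta\}.
\end{equation}

Suppose that $\Theta_1$ contains a $t$-grid. Take $\theta,\varphi,\psi,\Omega,I,J$ from Lemma~\ref{lem:middle}, and put
\[
\eta^1=(\varphi_I,\theta_J),\qquad \eta^2=(\theta_I,\psi_J).
\]
Both vectors precede $\theta$.

We claim that both are valid. An assignment $p\in\Sol$ satisfies $\Omega$, $\theta$, $\varphi$, and $\psi$. So $\theta(p)$, $\varphi(p)$, and $\psi(p)$ are feasible tuples inside one frame. By Lemma~\ref{lem:product}, the tuples $\eta^1(p)$ and $\eta^2(p)$ are feasible.

Conversely, let $p$ be any assignment satisfying $\Omega$, $\eta^1$, and $\eta^2$. Lemma~\ref{lem:middle} gives a frame with $\theta(p)$, $\varphi(p)$, and $\psi(p)$ inside it. Being inside is a coordinatewise condition, so the feasible tuples $\eta^1(p)$ and $\eta^2(p)$ are inside it as well. By Lemma~\ref{lem:product}, the tuple $(\eta^2(p)_I,\eta^1(p)_J)=\theta(p)$ is feasible.

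Thus $\Omega\cup\{\eta^1,\eta^2\}$ implies $\theta$, contrary to \eqref{eq:irred}. Hence $\Theta_1$ contains no $t$-grid.

\paragraph{Costs.}
Each valid $\theta$ defines a vector $v_\theta\in\Q^{\Sol}$ by $v_\theta(p)=f(\theta(p))$. Let $\Theta_2$ consist of the valid $\theta$ for which $v_\theta$ is not in the span of $\{v_\eta:\eta\in\Theta^*,\ \eta\prec\theta\}$. The vectors $v_\theta$ with $\theta\in\Theta_2$ span all the others. In particular, they span the restriction of $\Phi$ to $\Sol$. Gaussian elimination finds $\Theta_2$ and the coefficients $\mu_\theta$, which gives the second item of the lemma.

Suppose that $\Theta_2$ contains a $t$-grid. Apply Lemma~\ref{lem:middle}, define $\eta^1,\eta^2$ as before, and put $\eta^3=(\varphi_I,\psi_J)$. Every vector of the grid is valid, so the argument above shows that $\eta^1$, $\eta^2$, and $\eta^3$ are valid.

For each $p\in\Sol$, the formula of Lemma~\ref{lem:product} writes the cost of a feasible tuple inside the frame as a function of its $I$-part plus a function of its $J$-part. Therefore
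\[
v_\theta=v_{\eta^1}+v_{\eta^2}-v_{\eta^3}.
\]
All three hybrids precede $\theta$, which contradicts $\theta\in\Theta_2$. Hence $\Theta_2$ contains no $t$-grid either.
\end{proof}

\section{The remaining languages are W[1]-hard}\label{sec:hard}

We reduce from \textsc{Partitioned Subgraph Isomorphism}. Its input is a pattern graph with $\kappa$ edges and no isolated vertices, and a host graph with one vertex class $V_i$ for each pattern vertex $i$. The task is to choose a vertex from each class so that every pattern edge is mapped to a host edge. This problem is W[1]-hard, and under ETH it has no $g(\kappa)N^{o(\kappa/\log\kappa)}$-time algorithm~\cite{Marx}. Counting its solutions is \#W[1]-hard, already when the pattern is a clique~\cite{FlumGrohe}.

We use the edge-choice encoding described in~\cite{HJL}. Number the vertices of each $V_i$, and introduce a variable $x_i$ ranging over them. For each ordered pair $(i,j)$ of adjacent pattern vertices, introduce a variable $y_{ij}$ ranging over the host edges between $V_i$ and $V_j$. We may assume that such edges exist, and we sort them by their endpoint in $V_i$. We impose two kinds of requirements.
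\begin{enumerate}
\item[(E)] For every $a$, we have $x_i\ge a$ if and only if the endpoint of $y_{ij}$ in $V_i$ is at least $a$.
\item[(P)] The variables $y_{ij}$ and $y_{ji}$ denote the same edge.
\end{enumerate}
There are $O(\kappa)$ variables, and their valid assignments correspond bijectively to the solutions. A \emph{literal} is a bit $[x\ge a]$. Requirement (E) is an equivalence of two literals. Requirement (P) has the form $y=\pi(x)$ for a permutation $\pi$.

We first express (E) and (P) by \emph{signed} instances, in which a map may be non-decreasing or non-increasing. We then eliminate the non-increasing maps. Two gadgets are needed.

\paragraph{A gadget on two bits.}
Let $u,v$ be feasible tuples of $f\in\Gamma$. For bits $p,q$, form a tuple as follows. In a coordinate with $u_\ell>v_\ell$, take the larger value if $p=1$ and the smaller one if $p=0$. In a coordinate with $u_\ell<v_\ell$, do the same using $q$. In the remaining coordinates take the common value. Let $G(p,q)$ be the cost of this tuple. Then
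\[
G(1,0)=f(u),\quad G(0,1)=f(v),\quad G(0,0)=f(\min(u,v)),\quad G(1,1)=f(\max(u,v)).
\]
Substituting literals for $p$ and $q$ gives a legal constraint. In a signed instance, negated literals may be substituted too.

If a relation is not min-closed, we obtain a gadget that allows $(1,0)$ and $(0,1)$ and forbids $(0,0)$. If it is not max-closed, we obtain one that allows the same two pairs and forbids $(1,1)$. Either gadget, applied to both $(p,\neg q)$ and $(\neg p,q)$, expresses $p=q$.

If a cost function is not submodular, we can choose $u,v$ so that
\[
G(0,0)+G(1,1)>G(1,0)+G(0,1).
\]
Subtract the unary costs $G(1,0)p+G(0,1)q$, and add a suitable multiple of $p+q-1$. The result, $\widetilde G(p,q)$, is zero when $p\ne q$ and is positive, possibly infinite, when $p=q$.

\paragraph{A gadget for permutations.}
Suppose that a relation $R$ violates \eqref{eq:conn}, with tuples $A,B,C,A',B',C'$. Fix a value $a$. Map $x$ to $A$, $B$, or $C$ according as $x<a$, $x=a$, or $x>a$. Map $y$ to $A'$, $B'$, or $C'$ according as $y<\pi(a)$, $y=\pi(a)$, or $y>\pi(a)$. By betweenness, each coordinate is a non-decreasing or non-increasing function of its variable. Require the resulting tuple to be in $R$.

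This constraint allows every pair $(a',\pi(a'))$. The pair is sent to $(B,B')$ if $a'=a$, and to a corner otherwise. The constraint forbids $(a,y)$ for every $y<\pi(a)$. A second constraint, with $A'$ and $C'$ exchanged in the map for $y$, forbids $(a,y)$ for every $y>\pi(a)$. Together, over all $a$, these constraints express $y=\pi(x)$ in a signed instance.

\paragraph{Mirrors.}
To eliminate non-increasing maps, give each variable $x$ a \emph{mirror} $\bar x$ with the same domain. We intend $\bar x=n_x+1-x$, which is equivalent to
\begin{equation}\label{eq:mirror}
[x\ge a]\ne[\bar x\ge n_x+2-a]\qquad\text{for } a=2,\dots,n_x .
\end{equation}
Under \eqref{eq:mirror}, a non-increasing function of $x$ is a non-decreasing function of $\bar x$. This substitution doubles the number of variables. The three problems differ mainly in how \eqref{eq:mirror} is enforced.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
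Some relation of $\Gamma$ is not min-closed, some relation is not max-closed, and some relation violates \eqref{eq:conn}. The two gadgets above express (E) and (P) in a signed instance. The two-bit gadgets for minimum and for maximum together express $p\ne q$ for literals $p,q$, so they enforce \eqref{eq:mirror}. We obtain, in polynomial time, an equivalent instance of $\ocsp(\Gamma)$ with $O(\kappa)$ variables.
\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:more}(2)]
Let $R\in\Gamma$ violate \eqref{eq:conn}. By the observation after Definition~\ref{def:conn}, $R$ is not closed under both minimum and maximum. So one of the two-bit gadgets is available. Together with the permutation gadget, it expresses (E) and (P) in a signed instance and preserves the number of solutions.

If the two-bit gadget forbids both $(0,0)$ and $(1,1)$, it enforces \eqref{eq:mirror} directly. If it forbids only $(0,0)$, it is the clause $p\vee q$. For any integer $b$, the clauses $(x\ge a)\vee(\bar x\ge b-a+1)$, over $a=2,\dots,n_x+1$, express $x+\bar x\ge b$. Now use
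\[
[x+\bar x=n_x+1]=[x+\bar x\ge n_x+1]-[x+\bar x\ge n_x+2].
\]
Expanding the product of these differences over all variables gives the desired count as a signed sum of $2^{O(\kappa)}$ counts for instances of $\ocsp(\Gamma)$. If the gadget forbids only $(1,1)$, use upper bounds on $x+\bar x$ in the same way.
\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:more}(1)]
Some function of $\Gamma$ is not submodular, so $\widetilde G$ is available. We build a signed instance whose cost is nonnegative, and is zero exactly when (E) and (P) hold. For (E), use $\widetilde G(p,\neg q)$. For (P), let $f\in\Gamma$ fail the connector property. There are two cases.

Suppose that the feasible tuples of $f$ form a relation that violates \eqref{eq:conn}. Then use the permutation gadget with the terms $0\cdot f$.

Otherwise \eqref{eq:add} fails for some $A,B,A',B'$, and all four tuples in it are feasible. Let a bit $p$ choose between $A$ and $B$, and let a bit $q$ choose between $A'$ and $B'$. Up to unary costs, the resulting cost is $\delta pq$ for some $\delta\ne0$. Replacing $p$ by $\neg p$ changes the sign of $\delta$, again up to unary costs. A signed instance can thus contain every rational multiple of $[x\ge a][y\ge b]$. These products span all rational functions of $(x,y)$. In particular, we can express the cost $[y\ne\pi(x)]$.

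Finally, introduce the mirrors. For each pair of literals in \eqref{eq:mirror}, add $M\cdot\widetilde G$ applied to that pair. Choose $M$ so that any positive value of $M\cdot\widetilde G$ exceeds the sum of the largest finite absolute values of all the other terms. An assignment that violates \eqref{eq:mirror} then has positive cost. An assignment that respects \eqref{eq:mirror} has the same cost as in the signed instance. So the optimum is zero if and only if the input has a solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{TW4} \'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e, and S.~Toru\'nczyk. Twin-width IV: ordered graphs and matrices. \emph{STOC}, 2022.
\bibitem{TW1} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM} 69, 2022.
\bibitem{CCJK} D.~Cohen, M.~Cooper, P.~Jeavons, and A.~Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence} 170, 2006.
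\bibitem{FG} P.~Fishburn and R.~Graham. Lexicographic Ramsey numbers. \emph{J. Combin. Theory Ser. A} 62, 1993.
\bibitem{FlumGrohe} J.~Flum and M.~Grohe. The parameterized complexity of counting problems. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{Fox} J.~Fox. Stanley--Wilf limits are typically exponential. arXiv:1310.8378, 2013.
\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. \emph{SODA}, 2014.
\bibitem{HJL} M.~Hatzel, L.~Jaffke, P.~T.~Lima, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and M.~Sorge. Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. \emph{SODA}, 2023. arXiv:2207.07425.
\bibitem{JC} P.~Jeavons and M.~Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79, 1995.
\bibitem{JLVW} P.~Jonsson, V.~Lagerkvist, J.~M.~de Vlas, and M.~Wahlstr\"om. Going beyond twin-width? CSPs with unbounded domain and few variables. Preprint.
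\bibitem{FA1} E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om. Directed flow-augmentation. \emph{STOC}, 2022.
\bibitem{FA3} E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. \emph{SODA}, 2023.
\bibitem{OD} S.~Kratsch, T.~Masa\v{r}\'ik, I.~Muzi, M.~Pilipczuk, and M.~Sorge. Optimal discretization is fixed-parameter tractable. \emph{SODA}, 2021.
\bibitem{MT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107, 2004.
\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory of Computing} 6, 2010.
\bibitem{MR} D.~Marx and I.~Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Inform. Process. Lett.} 109, 2009.
\bibitem{PW} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory} 10, 2018.
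\bibitem{Sch} A.~Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B} 80, 2000.
\end{thebibliography}

\end{document}
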